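\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\alow}{\mathbf a}
\newcommand{\adag}{\alow^\dagger}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exceptions to the alternating parity pattern]{The quantum Rabi model: Counting the exceptions to the alternating parity pattern}
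\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick showed that successive unit intervals of the shifted spectrum of the quantum Rabi model alternately hold two levels of one parity and two of the other, with $O(N^{3/4+o(1)})$ exceptions up to $N$. We prove that the number of exceptions is $12g\sqrt N/\pi+O(1)$, and locate them by an explicit Sturm--Liouville problem. We obtain the corresponding results for the anisotropic Rabi model. For an atom with any finite number of levels and any linear coupling, we prove a density one theorem with $O(\sqrt N)$ exceptions, and a form of Braak's conjecture above an explicit energy. The proofs use a positivity property of the monodromy at infinity, and the product formula for number fields.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the way in which the two parity classes of the quantum Rabi model (QRM) share the unit intervals of its spectrum. We allow the rotating and counter-rotating terms to have different strengths $g_1,g_2>0$, as in \cite{TEPG,XCCAF}, so that the Hamiltonian is
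\begin{equation}\label{eq:H2}
H=\adag\alow+\Delta\sigma_z+g_1(\sigma_+\alow+\sigma_-\adag)+g_2(\sigma_-\alow+\sigma_+\adag).
\end{equation}
Here $\alow,\adag$ are the ladder operators of the oscillator, $\sigma_z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sigma_+=\sigma_-^*=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The QRM is the case $g_1=g_2=g$. The symmetry $(-1)^{\adag\alow}\sigma_z$ divides the eigenvalues $E$ into two parity classes. The \emph{shifted eigenvalues} are the numbers
\[
x=E+\tfrac12(g_1^2+g_2^2),
\]
always counted with multiplicity. For the QRM, Braak \cite{Braak} proposed the following rule, which we state with half-open intervals as in \cite{BL,Lanuza}.

\begin{conj}[Braak's G-conjecture]\label{conj:Braak}
In each parity class, every interval $[n,n+1)$, $n\ge0$, holds at most two shifted eigenvalues, and two consecutive such intervals together hold at least one and at most three.
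\end{conj}

Rudnick \cite{Rudnick} found that a more rigid pattern prevails. Call an integer $n$ \emph{good} if
\begin{itemize}
\item none of $n-1,n,n+1$ is a shifted eigenvalue;
\item $(n,n+1)$ holds precisely two shifted eigenvalues, of the same parity;
\item $(n-1,n)$ and $(n+1,n+2)$ each hold precisely two, of the other parity.
\end{itemize}
Otherwise call $n$ \emph{bad}. Using the eigenvalue asymptotics of Boutet de Monvel and Zielinski \cite{BZ}, he proved that for the QRM with fixed $g,\Delta>0$ there are $O(N^{3/4+o(1)})$ bad $n\le N$.

Since then, Lanuza \cite{Lanuza} has reported counterexamples to Conjecture~\ref{conj:Braak} at low energy. Batchelor and Li \cite{BL} showed that the counts in it are unbounded as the parameters vary. They also proved the conjecture for $|\Delta|\le1$, and for $n\ge g^2+|\Delta|$, a range in which they exclude non-degenerate integer shifted eigenvalues. Batchelor \cite{Batchelor} showed that the order of the two levels with the same index is given by the sign of a constraint polynomial. These results concern the QRM. The conjecture itself places no restriction on the number of bad $n$, and as far as we know Rudnick's bound has not been improved.

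We determine this number up to a bounded error. Let
\[
\ell=\int_0^{2\pi}|g_1+g_2e^{i\theta}|\,d\theta
\]
be the perimeter of the ellipse with semi-axes $g_1+g_2$ and $|g_1-g_2|$. For the QRM, $\ell=8g$.

\begin{thm}\label{main thm}
Fix $g_1,g_2>0$ and $\Delta\in\R$, with $\Delta\ne0$ if $g_1=g_2$. Then
\[
\#\{1\le n\le N:\ n\text{ is bad}\}=\frac{3\ell}{2\pi}\sqrt N+O(1).
\]
In particular, for the QRM the count is $\frac{12g}{\pi}\sqrt N+O(1)$.

Moreover, for every sufficiently large integer $n$, the interval $(n,n+1)$ holds exactly two shifted eigenvalues, and $n$ is not a shifted eigenvalue.
\end{thm}

Implied constants may depend on the Hamiltonian throughout; we claim no uniformity in the parameters. In the excluded case $g_1=g_2$, $\Delta=0$, all shifted eigenvalues are integers.

We can also say which integers are bad. Put $w_\pm=(g_1\pm g_2)^2$, and consider on $(w_-,w_+)$ the equation
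\begin{equation}\label{eq:SL}
-(PQ')'+VQ=xQ,
\end{equation}
where
\begin{align*}
P(w)&=\frac{(w-w_-)(w_+-w)}{w},\\
V(w)&=\frac{(g_1^2-g_2^2)\Delta}{w^2}-\frac{\Delta^2}{w}-\frac w4+\frac{g_1^2+g_2^2-1}{2}.
\end{align*}
Let $y_0<y_1<\dots$ be the real $x$ for which \eqref{eq:SL} has a nonzero solution analytic on the closed interval $[w_-,w_+]$.

\begin{thm}\label{thm:location}
Under the assumptions of Theorem~\ref{main thm}, for all large $n$ the two shifted eigenvalues in $(n,n+1)$ have opposite parities if and only if $n=\lfloor y_k\rfloor$ for some $k$. Up to a finite set, the bad positive integers are the numbers $\lfloor y_k\rfloor-1,\lfloor y_k\rfloor,\lfloor y_k\rfloor+1$. Furthermore,
\begin{equation}\label{eq:yk}
\sqrt{y_k}=\frac{2\pi}{\ell}(k+\eta)+o(1),\qquad
\eta=\begin{cases}3/4,&g_1=g_2,\\ 1/2,&g_1\ne g_2.\end{cases}
\end{equation}
\end{thm}

Finally, the density one theorem has an analogue for every atom with finitely many levels. Let $B$ be any complex $d\times d$ matrix, let $C$ be Hermitian with largest eigenvalue $c_{\max}$, and set
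\begin{equation}\label{eq:Hd}
H=\adag\alow+B\alow+B^*\adag+C.
\end{equation}
This covers the asymmetric Rabi model and the Dicke model. A \emph{parity} is a Hermitian matrix $\sigma$ with $\sigma^2=1$, $\sigma B=-B\sigma$ and $\sigma C=C\sigma$. If one exists, $H$ commutes with $(-1)^{\adag\alow}\sigma$, and we put $d_\pm=\dim\ker(\sigma\mp1)$. Let $\cN(E)$ be the number of eigenvalues strictly below $E$, let $\cN_\pm(E)$ be the number of these with parity $\pm$, and let
\[
W(E)=\tr(E-C+B^*B).
\]

\begin{thm}\label{thm:general}
Let $H$ be as in \eqref{eq:Hd}.

i) For every $E>c_{\max}-1$ we have $0\le\cN(E)-W(E)<d$. If there is a parity, then also
\[
0\le\cN_\pm(E)-\tfrac12\big(W(E)-d_\mp\big)<d .
\]

ii) Fix $E_0\in\R$ and let $I_n=[E_0+n,E_0+n+1)$. Outside a set of $O(\sqrt N)$ integers $1\le n\le N$, the interval $I_n$ holds exactly $d$ eigenvalues. If there is a parity, then outside such a set the numbers of positive and negative parity eigenvalues in $I_{n\pm1}$ are those in $I_n$, interchanged.
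\end{thm}

The example $B=C=0$ shows that neither the range nor the bounds in the inequality for $\cN$ can be improved. The order $\sqrt N$ in the parity statement of (ii) is best possible by Theorem~\ref{thm:location}. For \eqref{eq:H2} we have $W=2x$ and $d_\pm=1$. Part (i) then says that each class has $n$ or $n+1$ shifted eigenvalues below the integer $n$, and taking differences gives the following extension of the high energy theorem of \cite{BL}.

\begin{cor}\label{cor:Braak}
For the model \eqref{eq:H2}, the rule of Conjecture~\ref{conj:Braak} holds for all intervals $[n,n+1)$ with
\[
n>x_*:=\tfrac12(g_1^2+g_2^2)+|\Delta|-1 .
\]
\end{cor}

We use no asymptotics for the eigenvalues of $H$. The proofs start from the monodromy at infinity of the eigenvalue equation, which was related to the QRM spectrum in \cite{CAQ}. The main point is that for $E>c_{\max}-1$ its eigenvalues lie on the unit circle and cross $1$ in one direction only, much as in Krein's stability theory. This gives an exact counting formula. A Laplace transform, in the spirit of \cite{BJL2}, leads to \eqref{eq:SL}. The proof of Theorem~\ref{main thm} ends with an arithmetic argument showing that only finitely many $y_k$ are integers.

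\section{The monodromy at infinity}\label{sec:monodromy}

In this section $H$ is the operator \eqref{eq:Hd}. It is self-adjoint on the domain of $\adag\alow$, bounded below, with compact resolvent, and its eigenvalues are continuous in $B$. We use the Bargmann space of entire functions $f=\sum c_mz^m$ with values in $\C^d$, where $\|f\|^2=\sum m!|c_m|^2$, $\adag=z$ and $\alow=d/dz$. Inner products are linear in the first variable. Then
\[
L:=H-E=(z+B)\frac d{dz}+B^*z+1-G,\qquad G:=E+1-C.
\]
The equation $Lf=0$ can be written as
\begin{equation}\label{eq:ODE}
f'=Af,\qquad A(z)=-B^*+(z+B)^{-1}(E-C+BB^*).
\end{equation}
Its solutions on the universal cover of $|z|>\|B\|$ form a space of dimension $d$, on which the monodromy acts by $Mf(z)=f(e^{2\pi i}z)$.

Let $\cF$ be the space of single-valued holomorphic functions of at most exponential growth in a punctured neighborhood of infinity. Equivalently, these are the series $\sum_{m\in\Z}v_mz^m$ such that, for some $c$,
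\begin{equation}\label{eq:growth}
|v_m|\le c^{m+1}/m!,\qquad |v_{-m}|\le c^{m+1}\qquad(m\ge0).
\end{equation}
Entire elements of $\cF$ lie in the domain of $H$. As $A$ is bounded at infinity, solutions of \eqref{eq:ODE} and their $E$-derivatives grow at most exponentially in every sector of finite opening. So an eigenvector of $M$ with eigenvalue $e^{2\pi i\nu}$ lies in $z^\nu\cF$. The coefficient of $z^{m+\nu}$ in $L\sum c_mz^{m+\nu}$ is
\begin{equation}\label{eq:rec}
(s_m-G)c_m+s_mBc_{m+1}+B^*c_{m-1},\qquad s_m:=m+\nu+1 .
\end{equation}

In the four results below we assume $E>c_{\max}-1$, which means that \emph{$G$ is positive definite}.

\begin{prop}\label{prop:unit}
All eigenvalues of $M$ have modulus one.
\end{prop}

\begin{proof}
Suppose that $\sum c_mz^{m+\nu}\in z^\nu\cF$ is a solution, with $\im\nu\ne0$. The angles $\omega_m=\arg s_m\in(-\pi,\pi)$ all have the sign of $\im\nu$, and $|\omega_m|$ is strictly decreasing on $\Z$, with limit $0$ at $+\infty$. Hence
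\[
\vartheta_m=\sum_{j\ge0}(-1)^j\omega_{m+j}
\]
lies strictly between $0$ and $\omega_m$, and $\vartheta_m+\vartheta_{m+1}=\omega_m$. The numbers $\lambda_m=|\Gamma(s_m)|e^{-i\vartheta_m}$ therefore satisfy $s_m\lambda_m=\overline{\lambda_{m+1}}$.

Put $p_m=\ip{Bc_{m+1}}{c_m}$. Pairing \eqref{eq:rec} with $c_m$ and multiplying by $\lambda_m$ gives
\[
\overline{\lambda_{m+1}}|c_m|^2-\lambda_m\ip{Gc_m}{c_m}+\overline{\lambda_{m+1}}\,p_m+\lambda_m\overline{p_{m-1}}=0 .
\]
We sum over $m\in\Z$; all four series converge absolutely by \eqref{eq:growth}. The last two sums are complex conjugates, so the imaginary part is
\[
\sum_m\Big(|\lambda_{m+1}|\sin\vartheta_{m+1}\,|c_m|^2+|\lambda_m|\sin\vartheta_m\,\ip{Gc_m}{c_m}\Big)=0 .
\]
The sines are nonzero and of one sign. Thus all $c_m$ vanish.
\end{proof}

\begin{lem}\label{lem:negative}
Let $v\in\cF$, and suppose that the part of $Lv$ with negative powers of $z$ is $-b/z$, where $b\in\C^d$. Then $\re\ip b{v_{-1}}\ge0$. If $b=0$, then $v$ is entire.
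\end{lem}

\begin{proof}
Write $u_k=v_{-1-k}$. By \eqref{eq:rec}, the vector $(k+G)u_k+kBu_{k-1}-B^*u_{k+1}$ equals $b$ for $k=0$ and vanishes for $k\ge1$. Pair it with $u_k/k!$, sum over $k\ge0$ and take real parts. The terms with $B$ and $B^*$ cancel, leaving
\[
\re\ip b{u_0}=\sum_{k\ge0}\frac1{k!}\ip{(k+G)u_k}{u_k}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:direction}
Let $f\ne0$ be an entire solution of $Lf=0$. Suppose that
\[
Lv+\gamma(1+B/z)f=\gamma'f
\]
with $v\in\cF$ and real $\gamma,\gamma'$, not both zero. Then $\gamma\gamma'>0$.
\end{lem}

\begin{proof}
Write $f=\sum_{m\ge0}c_mz^m$. Lemma~\ref{lem:negative} applies with $b=\gamma Bc_0$. So $\gamma\re\ip{v_{-1}}{Bc_0}\ge0$, and $v_{-1}=0$ if $\gamma=0$. With $v_+=\sum_{m\ge0}v_mz^m$, the nonnegative powers in the equation give
\[
Lv_++B^*v_{-1}+\gamma\sum_{m\ge0}(c_m+Bc_{m+1})z^m=\gamma'f .
\]
Pair this with $f$ in Bargmann space. Since $L$ is self-adjoint and $Lf=0$,
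\[
\re\ip{v_{-1}}{Bc_0}+\gamma K=\gamma'\|f\|^2,\qquad
K:=\sum_{m\ge0}\Big(m!|c_m|^2+\frac{q_m}{m+1}\Big),
\]
where $q_m=(m+1)!\re\ip{Bc_{m+1}}{c_m}$. It remains to show that $K>0$.

By \eqref{eq:rec}, $q_m+q_{m-1}=m!\ip{(G-m-1)c_m}{c_m}$, with $q_{-1}=0$. The positive numbers $b_m=\int_0^1t^m(1+t)^{-1}dt$ satisfy $b_m+b_{m+1}=1/(m+1)$. Hence $\sum q_m/(m+1)=\sum b_m(q_m+q_{m-1})$, and
\[
K=\sum_{m\ge0}m!\Big((m+1)b_{m+1}|c_m|^2+b_m\ip{Gc_m}{c_m}\Big)>0.\qedhere
\]
\end{proof}

We treat the whole spectrum ($r=1$) and the positive parity class ($r=2$) together. Define $T$, $\cN_0$ and $W_0$ by
\[
\begin{array}{llll}
r=1:&T=M,&\cN_0=\cN,&W_0=W,\\[2pt]
r=2:&Tf(z)=\sigma f(e^{i\pi}z),&\cN_0=\cN_+,&W_0=\frac12(W-d_-).
\end{array}
\]
The negative parity class is obtained by replacing $\sigma$ with $-\sigma$. The operator $T$ acts on solutions, and $T^r=M$. Identifying a solution with its value at a base point $z_0>\|B\|$ makes $T$ a matrix, entire in $E$ and continuous in $B$.

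At infinity $\tr A=-\tr B^*+W/z+O(z^{-2})$, and for $r=2$ the form $\tr A\,dz$ is invariant under $z\mapsto-z$. Liouville's formula therefore gives, for all complex $E$,
\begin{equation}\label{eq:det}
\det T=e^{2\pi iW_0(E)} .
\end{equation}
For a matrix with eigenvalues $e^{-2\pi i\phi_1},\dots,e^{-2\pi i\phi_d}$, where $0\le\phi_j<1$, we write $\Theta=\phi_1+\dots+\phi_d$. By Proposition~\ref{prop:unit}, $\Theta(T)$ is defined.

\begin{prop}\label{prop:count}
The multiplicity of $E$ in the class counted by $\cN_0$ equals the algebraic multiplicity of the eigenvalue $1$ of $T(E)$, and
\begin{equation}\label{eq:count}
\cN_0(E)=W_0(E)+\Theta(T(E)).
\end{equation}
\end{prop}

\begin{proof}
A solution fixed by $T$ lies in $\cF$, so it is entire by Lemma~\ref{lem:negative}. Thus $\ker(T-1)$ is the eigenspace of $H$ in the given class; let $k$ be its dimension. If $Th=h+f$ with $Tf=f\ne0$, then $v=\frac{2\pi i}rh-f\log z$ lies in $\cF$ and satisfies $Lv+(1+B/z)f=0$, contrary to Lemma~\ref{lem:direction}. So the eigenvalue $1$ is semisimple, which proves the first assertion.

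Suppose $k>0$, and let $\Pi$ be the spectral projection of $T(E)$ at $1$. By perturbation theory for a semisimple eigenvalue \cite[Chapter II, \S5.4]{Kato}, the $k$ eigenvalues of $T(E+\epsilon)$ near $1$ are $1+\mu\epsilon+o(\epsilon)$, where $\mu$ runs over the eigenvalues of $\Pi T'(E)$ on $\ker(T-1)$. By Proposition~\ref{prop:unit}, $\mu=2\pi i\gamma/r$ with $\gamma$ real.

We claim that $\gamma>0$. Take an eigenvector $f$ for $\mu$. Since $\ker\Pi$ is the range of $T-1$, there is an $h$ with $T'f+(T-1)h=\mu f$. Let $f_\epsilon$ be the solution at energy $E+\epsilon$ with initial value $f+\epsilon h$, and let $\dot f$ be its $\epsilon$-derivative at $0$. Then $L\dot f=f$, and continuation once around infinity adds $r\mu f=2\pi i\gamma f$ to $\dot f$. Hence $v=\dot f-\gamma f\log z$ lies in $\cF$, and $Lv+\gamma(1+B/z)f=f$. Lemma~\ref{lem:direction} gives the claim.

It follows that $k$ of the phases $\phi_j$ vanish at $\epsilon=0$, tend to $0$ as $\epsilon\uparrow0$, and tend to $1$ as $\epsilon\downarrow0$. The other phases are continuous. So both sides of \eqref{eq:count} are left continuous at $E$ and jump there by $k$. Where $k=0$, both sides are locally constant in $(E,B)$, because the right side is continuous and is an integer by \eqref{eq:det}. The difference of the two sides is thus independent of $E>c_{\max}-1$. It is then also constant along the path $tB$, $0\le t\le1$, since near any given $t$ we may evaluate it at an $E$ that is not an eigenvalue.

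We are reduced to $B=0$. Take a basis of vectors $e$ with $Ce=ce$ and, if $r=2$, with $\sigma e=(-1)^se$, $s\in\{0,1\}$; put $s=0$ if $r=1$. On the solution $z^{E-c}e$, the operator $T$ acts by $e^{2\pi i\theta}$, where $\theta=(E-c-s)/r>-1$. This contributes $\lceil\theta\rceil$ to the right side of \eqref{eq:count}, which is the number of eigenvalues $c+s+rj$, $j\ge0$, below $E$.
\end{proof}

\section{The case of good $n$'s}\label{sec:good}

From now until \S\ref{sec:general} we consider the model \eqref{eq:H2}, under the assumptions of Theorem~\ref{main thm}. Thus $B=\left(\begin{smallmatrix}0&g_1\\g_2&0\end{smallmatrix}\right)$, $C=\Delta\sigma_z$, $\sigma=\sigma_z$, $r=2$ and $W_0=x-\frac12$. Define the entire function
\[
\tau(x)=\tfrac i2e^{-i\pi x}\tr T .
\]
By \eqref{eq:det}, $e^{-i\pi x}T$ has determinant $-1$. For real $x>x_*$, Proposition~\ref{prop:unit} lets us write its eigenvalues as $e^{-i\pi\phi}$ and $-e^{i\pi\phi}$ with $-\frac12\le\phi\le\frac12$, and then $\tau(x)=\sin\pi\phi$.

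For the QRM, the next statement is close to results of \cite{Batchelor,BL}, where the constraint polynomials play the role of $\tau(n)$.

\begin{prop}\label{prop:sign}
An integer $n>x_*$ is a shifted eigenvalue if and only if $\tau(n)=0$, and in that case $M=1$. The number of shifted eigenvalues of parity $\pm$ below $n$ is $n+1$ if $\pm(-1)^n\tau(n)<0$, and is $n$ otherwise.
\end{prop}

\begin{proof}
Let $\epsilon=\pm(-1)^n$. At $x=n$ the eigenvalues of $\pm T$ are $e^{-i\pi\epsilon\phi}$ and $-e^{i\pi\epsilon\phi}$. One of them is $1$ exactly when $\phi=0$, and then $T^2=1$. Their phases are the fractional part of $\epsilon\phi/2$, and $(1-\epsilon\phi)/2$. So $\Theta(\pm T)$ is $\frac32$ if $\epsilon\phi<0$, and $\frac12$ otherwise. Now apply Proposition~\ref{prop:count}.
\end{proof}

Taking differences, we see that if $n>x_*$ and $\tau(n)\ne0$, then $(n,n+1)$ holds exactly
\begin{itemize}
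\item two shifted eigenvalues, both with parity equal to the sign of $(-1)^n\tau(n)$, if $\tau(n)\tau(n+1)>0$;
\item one shifted eigenvalue of each parity, if $\tau(n)\tau(n+1)<0$;
\item one shifted eigenvalue in all, if $\tau(n+1)=0$.
\end{itemize}

\begin{cor}\label{cor:good}
An integer $n>x_*+1$ is good if and only if $\tau(n-1)$, $\tau(n)$, $\tau(n+1)$, $\tau(n+2)$ are nonzero and have the same sign.
\end{cor}

\section{Locating the exceptional set}\label{sec:locating}

We now find the real zeros of $\tau$. Put
\[
\kappa=\sqrt{g_1g_2},\quad \alpha=\frac{g_1^2+g_2^2}{2\kappa},\quad \beta=\frac{g_1^2-g_2^2}{2\kappa},\quad \delta=\Delta-\beta\kappa .
\]
Our assumptions give
\begin{equation}\label{eq:params}
\alpha^2-\beta^2=\kappa^2\ne0,\qquad(\beta,\delta)\ne(0,0),
\end{equation}
and \eqref{eq:ODE} becomes
\begin{equation}\label{eq:factored}
(z+B)(f'+B^*f)=(x-\delta\sigma)f .
\end{equation}

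\begin{prop}\label{prop:zeros}
The real zeros of $\tau$ are the numbers $y_k$, and they are simple.
\end{prop}

\begin{proof}
\emph{Step 1: the Laplace transform.} In the basis $(\sqrt{g_1},\pm\sqrt{g_2})$, the operators $B$, $B^*$, $\sigma$ have the matrices
\[
\begin{pmatrix}\kappa&0\\0&-\kappa\end{pmatrix},\qquad
\begin{pmatrix}\alpha&\beta\\-\beta&-\alpha\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Write $f=(z-\kappa)^x(h_1,h_2)$. Then \eqref{eq:factored} is equivalent to the system
\begin{equation}\label{eq:four}
\begin{aligned}
(z-\kappa)Q&=h_1,& h_1'+\alpha h_1+\beta h_2&=S,\\
(z+\kappa)S&=-2\kappa xQ-\delta h_2,\quad& h_2'-\beta h_1-\alpha h_2&=-\delta Q,
\end{aligned}
\end{equation}
whose first line defines $Q$ and $S$. Its monodromy at infinity is $(e^{-i\pi x}T)^2$, with determinant $1$ and trace $2-4\tau^2$.

For $\nu\notin\Z$, the termwise map
\[
z^{m+\nu}\mapsto\Gamma(m+\nu+1)\,t^{-m-\nu-1}
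\]
is a bijection from $z^\nu\cF$ to $t^{-\nu}\cF$, by \eqref{eq:growth}. It turns $d/dz$ into $t$, and $z$ into $-d/dt$. We apply it to \eqref{eq:four}, keeping the names of the unknowns, and solve the two equations on the right for $h_1,h_2$. For the column $Y=(Q,S)$ this gives
\begin{equation}\label{eq:dual}
\frac{dY}{dt}=\left[\begin{pmatrix}-\kappa&0\\2\kappa x&\kappa\end{pmatrix}
+\frac1{\kappa^2-t^2}\begin{pmatrix}\beta\delta&t-\alpha\\ \delta^2(t+\alpha)&-\beta\delta\end{pmatrix}\right]Y .
\end{equation}
The matrix is traceless and bounded at infinity. So $e^{2\pi i\nu}\ne1$ is an eigenvalue of the monodromy of \eqref{eq:four} at infinity if and only if $e^{-2\pi i\nu}$ is one for \eqref{eq:dual}. Both monodromies have determinant $1$, hence they have the same trace $2-4\tau^2$.

\emph{Step 2: $\tau$ is a Wronskian.} By \eqref{eq:params}, the residues $R_\pm$ of \eqref{eq:dual} at $t=\pm\kappa$ are nilpotent and nonzero. They are real and independent of $x$. Thus $R_\pm u=c_\pm\det(e_\pm,u)e_\pm$ for some nonzero real vectors $e_\pm$ and constants $c_\pm\ne0$.

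Near $\pm\kappa$ there is a fundamental matrix $U_\pm(t)(t\mp\kappa)^{R_\pm}$, with $U_\pm$ holomorphic in $t$ and entire in $x$, $U_\pm(\pm\kappa)=1$ and $\det U_\pm=1$. The solutions holomorphic at $\pm\kappa$ are the multiples of $Y_\pm=U_\pm e_\pm$, and the local monodromy is
\[
Y\mapsto Y+2\pi ic_\pm\det(Y_\pm,Y)Y_\pm .
\]
Continue $Y_\pm$ along $(-\kappa,\kappa)$ and set $\cW(x)=\det(Y_+,Y_-)$, which is independent of $t$. The product of the two local monodromies has trace $2+4\pi^2c_+c_-\cW^2$. By Step 1, $\tau^2=-\pi^2c_+c_-\cW^2$. Both functions are entire, so $\tau$ is a nonzero constant multiple of $\cW$.

Let $x$ be a real zero of $\cW$, so that $Y_+=cY_-$ with $c\ne0$, and let a dot denote $\partial/\partial x$. We have $\dot Y_\pm(\pm\kappa)=0$, and \eqref{eq:dual} gives $\frac d{dt}\det(Y_-,\dot Y_-)=2\kappa Q_-^2$. Letting $t\to\kappa$ in $\dot\cW=\det(\dot Y_+,Y_-)+\det(Y_+,\dot Y_-)$, we get
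\[
\dot\cW=2\kappa c\int_{-\kappa}^\kappa Q_-^2\,dt .
\]
The function $Q_-$ is real, and by \eqref{eq:dual} it cannot vanish identically. So the zero is simple.

\emph{Step 3: the scalar equation.} Put
\[
p=\frac{\kappa^2-t^2}{\alpha-t},\qquad b=\frac{\beta\delta}{\kappa^2-t^2}-\kappa .
\]
The first row of \eqref{eq:dual} says that $S=pbQ-pQ'$. Using \eqref{eq:params}, we find
\[
pb=\frac{\beta\Delta}{\alpha-t}-\kappa(\alpha+t),\qquad
pb^2-\frac{\delta^2(\alpha+t)}{\kappa^2-t^2}=\kappa^2(\alpha+t)-\frac{\Delta^2}{\alpha-t},
\]
so the second row becomes
\[
-(pQ')'+\Big(\frac{\beta\Delta}{(\alpha-t)^2}-\frac{\Delta^2}{\alpha-t}+\kappa^2(\alpha+t)-\kappa\Big)Q=2\kappa xQ .
\]
The substitution $w=2\kappa(\alpha-t)$ turns this into \eqref{eq:SL}. The functions $p$ and $pb$ are analytic on $[-\kappa,\kappa]$, also when $\alpha=\kappa$, because then $\beta=0$. Hence $Y$ is analytic on $[-\kappa,\kappa]$ if and only if $Q$ is. The real zeros of $\cW$ are therefore the $y_k$.
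\end{proof}

\begin{lem}\label{lem:weyl}
The asymptotic formula \eqref{eq:yk} holds.
\end{lem}

\begin{proof}
Both ends of $(w_-,w_+)$ are regular singular points of \eqref{eq:SL}, with exponents $0,0$, except for the end $w_-=0$ when $g_1=g_2$. We call that end \emph{special}. There the exponents are $0,1$, and an analytic solution must vanish because $\Delta\ne0$. So both ends are limit circle and non-oscillatory, and at each the analytic solution is the principal one. The $y_k$ are thus the eigenvalues of the Friedrichs extension. By Sturm's oscillation theorem for such problems \cite{NZ}, they tend to infinity, and the eigenfunction for $y_k$ has exactly $k$ interior zeros.

Put $\xi=\int_w^{w_+}P^{-1/2}$ and $u=P^{1/4}Q$. The substitution $w=|g_1+g_2e^{i\theta}|^2$ shows that $\xi$ ranges over $(0,\ell/2)$. With $\lambda=\sqrt x$, the equation becomes
\[
u''+(\lambda^2-q)u=0,\qquad q=V+P^{-1/4}\frac{d^2}{d\xi^2}P^{1/4}.
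\]
Fix an end and let $s$ be the $\xi$-distance from it. Then $s^2q$ is analytic at $s=0$, with value $-\frac14$, or $0$ at a special end. For the principal solution, define the Pr\"ufer angle by $\tan\psi=\lambda u/u_s$ and $\psi(0)=0$. It satisfies
\begin{equation}\label{eq:prufer}
\psi_s=\lambda-\lambda^{-1}q\sin^2\psi .
\end{equation}

Fix a large $R$. In the variable $\zeta=\lambda s$, the Frobenius series of $u$ depends analytically on $1/\lambda$ near $0$, uniformly for $0\le\zeta\le R$. At $1/\lambda=0$ the solution is $\sqrt\zeta J_0(\zeta)$, or $\sin\zeta$ at a special end. Hence, as $\lambda\to\infty$,
\[
\psi(R/\lambda)=R+\psi_0+O(1/R)+o(1),
\]
where $\psi_0=\pi/4$, or $\psi_0=0$ at a special end. Since $q=O(s^{-2})$, the last term of \eqref{eq:prufer} contributes $O(1/R)$ on $[R/\lambda,\ell/4]$. As $R$ is arbitrary, $\psi(\ell/4)=\lambda\ell/4+\psi_0+o(1)$.

For $\lambda=\sqrt{y_k}$, the angles from the two ends add up to $(k+1)\pi$ at the midpoint. This gives \eqref{eq:yk}.
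\end{proof}

\section{Counting the exceptional set}\label{sec:arith}

By Corollary~\ref{cor:good}, a large zero $y_k$ produces three bad integers if $y_k\notin\Z$, but four if $y_k\in\Z$. To get a bounded error we need the following fact.

\begin{prop}\label{prop:finite}
The function $\tau$ vanishes at only finitely many positive integers.
\end{prop}

To each such integer we attach a nonzero algebraic number of exponential size, divisible by a large factorial. This device goes back to Hermite's proof of the transcendence of $e$.

\begin{proof}
Let $n>\max(x_*,1)$ and $\tau(n)=0$. Below, $c$ denotes various constants independent of $n$.

\emph{Step 1: a polynomial solution.} We now use the basis $(\sqrt{g_2},\pm\sqrt{g_1})$, in which $B^*$ becomes $\kappa J$, and
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B=\begin{pmatrix}\alpha&-\beta\\ \beta&-\alpha\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
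\]
Equation \eqref{eq:factored} reads $f'=Af$, with
\begin{equation}\label{eq:An}
A=-\kappa J+\frac{(z-B)(n-\delta\sigma)}{z^2-\kappa^2}
=-\kappa J+\frac{n-\delta\sigma}z+O\Big(\frac n{|z|^2}\Big).
\end{equation}
At infinity it has a formal fundamental matrix $(1+F_1/z+\cdots)z^ne^{-\kappa Jz}$, with trivial formal monodromy. By the theory of Stokes multipliers \cite{BJL1}, $M$ is conjugate to the product of an upper and a lower unitriangular Stokes matrix, and the formal series converges if both are trivial. They are trivial here, since $M=1$ by Proposition~\ref{prop:sign}. All solutions are entire by Lemma~\ref{lem:negative}. So there is a solution
\[
f=e^{-\kappa z}q(z),\qquad q=(q_1,q_2)=\sum_{j=0}^n(a_j,b_j)z^{n-j},\quad(a_0,b_0)=(1,0).
\]
With $a_j=b_j=0$ outside $0\le j\le n$, comparing coefficients gives
\begin{equation}\label{eq:ab}
\begin{aligned}
ja_j&=(n-j+1)(\alpha a_{j-1}-\beta b_{j-1})+(\delta+2\kappa\beta)b_j,\\
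2\kappa b_{j+1}&=(n-j+1)(\beta a_{j-1}-\alpha b_{j-1})+(2\kappa\alpha-j)b_j+\delta a_j .
\end{aligned}
\end{equation}

Let $\omega$ be a nonzero member of $\{\beta,\delta\}$. By \eqref{eq:ab}, the coefficients of $q$ lie in the ring $\Q[\alpha,\beta,\delta,\kappa,\kappa^{-1},\omega^{-1}]$, which is independent of $n$. Its quotient by a maximal ideal is a number field $\KK$. Passing to $\KK$ preserves \eqref{eq:params} and the polynomial identity satisfied by $q$, and we use nothing else below. So we may assume that all parameters and coefficients lie in $\KK$.

\emph{Step 2: a nonzero algebraic number.} The function $\sigma f(-z)$ is a second solution. Thus $Z(z)e^{-\kappa Jz}$ is a matrix solution, where
\[
Z(z)=\begin{pmatrix}q_1(z)&q_2(-z)\\q_2(z)&q_1(-z)\end{pmatrix}.
\]
Since $\tr A=2nz/(z^2-\kappa^2)$, Liouville's formula and the leading coefficients give $\det Z=(\kappa^2-z^2)^n$. Consider the polynomial matrix
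\[
\Psi=ZJ\adj Z=(\kappa^2-z^2)^nZJZ^{-1}.
\]
At $z=\kappa$ we have $Z\adj Z=0$, so $\Psi=Z(J+1)\adj Z$ there. The entries of $\Psi(\kappa)$ are therefore $\pm2q_i(\kappa)q_j(-\kappa)$.

We claim that $q(\pm\kappa)\ne0$. The residues of $A$ have eigenvalues $0$ and $n$. So a zero of $q$ at $\pm\kappa$ would have order $n$, giving $q=((z\mp\kappa)^n,0)$. Then all $b_j$ vanish, and the second line of \eqref{eq:ab} with $j=0,1$ gives $\delta=\beta=0$, contrary to \eqref{eq:params}. Hence $\Psi(\kappa)$ has a nonzero entry $\gamma\in\KK$.

For a place $v$ of $\KK$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. Let $\Sigma$ consist of the archimedean places, and the finite places at which one of $\alpha,\beta,\delta,\kappa,(2\kappa)^{-1}$ is not integral. This finite set does not depend on $n$.

\emph{Step 3: $|\gamma|_v\le c^n$ for $v\in\Sigma$.} If $v$ lies over a prime $p$, induction in \eqref{eq:ab} gives $|a_j|_v,|b_j|_v\le c^j/|j!|_v\le(cp)^j$, which is enough.

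If $v$ is archimedean, embed $\KK$ in $\C$ accordingly, and put
\[
h=z^{-n}\Big(1-\frac{\delta J\sigma}{2\kappa z}\Big)^{-1}f .
\]
This substitution removes the term of order $1/z$ in \eqref{eq:An}. So for a fixed large $R>|\kappa|$,
\[
h'=\big(-\kappa J+O(n/|z|^2)\big)h,\qquad|z|\ge R .
\]
On the ray $\kappa z\in i\R_+$, the matrix $\kappa J\,dz$ is skew-Hermitian, and $|h|\to1$ at infinity. Integrating inwards gives $|h|\le e^{cn}$ where the ray meets $|z|=R$. On that circle $\|A\|=O(n)$, so Gronwall's inequality gives $|q|\le c^n$ on the whole circle. By the maximum principle, $|q(\pm\kappa)|\le c^n$.

\emph{Step 4: $|\gamma|_v\le|k!|_v$ for $v\notin\Sigma$, where $k=\lfloor n/2\rfloor$.} We use the Gauss norm. For a polynomial this is the largest $v$-adic absolute value of a coefficient; it extends multiplicatively to $\KK(z)$, and for matrices we take the maximum over the entries. Let $Z_0$ be a scalar multiple of $Z$ whose two columns $u_1,u_2$ have norm one. They satisfy
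\[
u_1'=(A+\kappa)u_1,\qquad u_2'=(A-\kappa)u_2 .
\]
If their reductions modulo $v$ were proportional, the ratio would be a nonzero rational function $\rho$ with $\rho'/\rho=2\kappa$. This is impossible, since $\rho'/\rho$ vanishes at infinity and $2\kappa$ is a unit. So $\det Z_0$ has norm one, and $Z_0^{-1}$ has norm at most one.

Since $2\kappa$ is a unit, the Chinese remainder theorem gives a polynomial $\chi$ of degree at most $2k-1$, with $v$-integral coefficients, such that
\[
\chi(X)\equiv1\bmod(X+\kappa)^k,\qquad\chi(X)\equiv-1\bmod(X-\kappa)^k .
\]
Apply $\chi(d/dz)$ to $F=Z_0e^{-\kappa Jz}$. The $k$-th derivative of an integral polynomial is divisible by $k!$, so
\[
\chi(d/dz)F=(Z_0J+k!\,Z_1)e^{-\kappa Jz}
\]
with a $v$-integral polynomial matrix $Z_1$. On the other hand, differentiating $F'=AF$ repeatedly gives $\chi(d/dz)F=\Xi F$, where $(\kappa^2-z^2)^{2k-1}\Xi$ is a polynomial matrix. Therefore
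\[
(\kappa^2-z^2)^n\,\Xi-\Psi=k!\,(\kappa^2-z^2)^nZ_1Z_0^{-1}.
\]
The right side has norm at most $|k!|_v$. The left side is a polynomial matrix, whose value at the $v$-integral point $\kappa$ is $-\Psi(\kappa)$, because $2k-1<n$. Hence $|\gamma|_v\le|k!|_v$.

\emph{Step 5: the product formula.} Let $d_v=[\KK_v:\Q_v]/[\KK:\Q]$. We apply the product formula to $\gamma/k!\ne0$. Steps 3 and 4, with $|k!|_p\ge p^{-k}$, give
\[
1=\prod_v|\gamma/k!|_v^{d_v}\le\prod_{v\in\Sigma}|\gamma/k!|_v^{d_v}\le\frac{c^n}{\lfloor n/2\rfloor!}.
\]
So $n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main thm} and~\ref{thm:location}]
By Proposition~\ref{prop:finite}, $\tau(n)\ne0$ for all large $n$. By \S\ref{sec:good}, a large $n$ is then not a shifted eigenvalue, and $(n,n+1)$ holds exactly two shifted eigenvalues. These have opposite parities precisely when $\tau(n)\tau(n+1)<0$.

Lemma~\ref{lem:weyl} gives \eqref{eq:yk}, and hence $y_{k+1}-y_k\to\infty$. By Proposition~\ref{prop:zeros}, for large $n$ we therefore have $\tau(n)\tau(n+1)<0$ if and only if $n=\lfloor y_k\rfloor$ for some $k$. By Corollary~\ref{cor:good}, the large bad integers are those in the triples $\lfloor y_k\rfloor-1,\lfloor y_k\rfloor,\lfloor y_k\rfloor+1$, and these triples are eventually disjoint. By \eqref{eq:yk}, the number of $y_k\le N$ is $\frac\ell{2\pi}\sqrt N+O(1)$. Multiplying by three completes the proof.
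\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\begin{proof}
We return to the notation of \S\ref{sec:monodromy}. Part (i) follows from Proposition~\ref{prop:count}, since $0\le\Theta<d$.

For part (ii), set $\widehat T(E)=e^{-2\pi i(E-E_0)/r}\,T(E)$. Its determinant is constant by \eqref{eq:det}. Write
\[
\det\big(X+1-\widehat T(E)\big)=\sum_{j=0}^dh_j(E)X^j .
\]
The $h_j$ are entire and do not depend on the base point $z_0$. To estimate them at a complex $E$, take $z_0=\sqrt{|E|}+2\|B\|+1$. Up to a constant unitary factor, $\widehat T$ is the propagator along an arc of $|z|=z_0$ for the matrix
\[
A(z)-E/z=O\big(1+|E|/|z|^2\big)=O(1).
\]
Hence $|h_j(E)|\le\exp\big(O(1+\sqrt{|E|})\big)$.

Let $h_m$ be the first coefficient that is not identically zero; it exists because $h_d=1$. By Jensen's formula, it has $O(\sqrt N)$ zeros in $|E|\le2N$. On a subinterval of $(c_{\max}-1,\infty)$ free of these zeros, the eigenvalue $1$ of $\widehat T$ has constant multiplicity $m$, and the other eigenvalues move continuously on the unit circle without meeting $1$. So $\Theta(\widehat T)$ is continuous there. It is constant modulo $1$, as $\det\widehat T$ is constant, and so it is constant there.

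Suppose that $r\mid n$ and that $[E_0+n,E_0+n+r]$ is such an interval. Then $\widehat T=T$ at both ends, and \eqref{eq:count} gives
\[
\cN_0(E_0+n+r)-\cN_0(E_0+n)=d .
\]
When $r=2$, we cover odd $n$ by replacing $E_0$ with $E_0+1$. The identity thus holds for all but $O(\sqrt N)$ values of $n\le N$.

Taking $r=1$, we find that outside a set of size $O(\sqrt N)$, each of $I_{n-1},I_n,I_{n+1}$ holds $d$ eigenvalues. Taking $r=2$, we find that outside such a set, each of $I_{n-1}\cup I_n$ and $I_n\cup I_{n+1}$ holds $d$ eigenvalues of positive parity. Together these give (ii).
\end{proof}

\end{document}
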